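\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calE}{\mathcal E}
\newcommand{\calP}{\mathcal P}
\newcommand{\dbH}{\mathbb H}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Out}{Out}

\newtheorem*{theoremsn}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Mapping class groups via free factors]
{Algebraic K-Theory of Mapping Class Groups via Free Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{19A31, 19B28, 19D35, 20E06, 20F36}
\keywords{Mapping class group, Fibered Isomorphism Conjecture,
graph of free groups, lower algebraic $K$-theory}

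\begin{abstract}
We give a simpler proof of the theorem of Berkove, Juan-Pineda and
Lu that mapping class groups of genus at most two satisfy the
Fibered Isomorphism Conjecture. An induction on the rank of a free
factor replaces the geometry of $3$-manifolds. We also recover their
calculations of lower algebraic $K$-groups.
\end{abstract}

\maketitle

\section{Introduction}

The Whitehead group of a group without torsion is expected to be
zero. This is one consequence of the \emph{Fibered Isomorphism
Conjecture} (FIC) of Farrell and Jones \cite{FJ}, which describes the
lower algebraic $K$-theory of a group in terms of its virtually
cyclic subgroups. Throughout, FIC refers to the pseudoisotopy
functor. The statement is recalled in the Appendix.

Farrell and Jones proved FIC for virtually poly-$\Z$ groups and for
cocompact lattices in virtually connected Lie groups. Pure braid
groups were treated by Aravinda, Farrell and Roushon \cite{AFR}, and
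full braid groups by Farrell and Roushon \cite{FR}. Berkove,
Juan-Pineda and Lu \cite{BJL} then obtained FIC for the pure mapping
class groups of genus $0$, $1$ and $2$, the full ones of genus $0$
and $2$, and the hyperelliptic ones.

Let $S_{g,r}^n$ be an orientable surface of genus $g$ with $n$
punctures and $r$ boundary circles. Its full mapping class group
$\hat\Gamma_{g,r}^n$ consists of the isotopy classes of orientation
preserving diffeomorphisms fixing the boundary pointwise. The classes
that fix each puncture form the pure mapping class group
$\Gamma_{g,r}^n$. We may omit $r$ or $n$ when it is zero.

\begin{theoremsn}{\rm\textbf{\ref{mcg}.}}
FIC holds for $\Gamma_{g,r}^n$ and $\hat\Gamma_{g,r}^n$ for all
$g\le2$ and $r,n\ge0$, and for the hyperelliptic mapping class groups
of every genus.
\end{theoremsn}

The difficulty lies in the mapping tori $\pi_1(S)\rtimes\Z$ of
surface homeomorphisms, which arise from the Birman exact sequence.
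For these, \cite{BJL} quotes \cite{FR} and work of Roushon that was
completed in \cite{R2,R3}. That route uses the JSJ decomposition,
Thurston's hyperbolization theorem and Leeb's nonpositively curved
metrics \cite{Le}. Closed fibers need a further argument, since their
mapping tori may have no such metric. A later route is the theorem of
Bestvina, Fujiwara and Wigglesworth \cite{BFW}, which uses the
relative hyperbolicity of mapping tori and the conjecture for
relatively hyperbolic groups and acylindrical splittings. Finally,
Bartels and Bestvina \cite{BB} treat every genus, using the
Teichm\"uller flow and subsurface projections; see also
\cite{BuKW,DMS}.

The proof below does not reach genus three, but it needs none of
these tools, nor the Nielsen--Thurston classification. Apart from
formal inheritance properties, it uses FIC only for virtually
poly-$\Z$ groups and for finite wreath products of closed surface
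groups. Both cases are in \cite{FJ}. We approximate a free-by-cyclic
group by HNN extensions of free groups along free factors. In a
finite cover these factors become subgraphs, and cutting along the
overlap of two subgraphs lowers the rank. The process ends at
finitely generated invariant subgroups. If these lie in the third
term of the lower central series of a surface group, the monodromy
has finite order on them.

Several steps are borrowed. Roushon \cite{R1,R2} studies a mapping
torus through a polycyclic quotient and a direct limit. The
approximating HNN extensions are those of Br\"uck, Kielak and Wu
\cite{BKW}, who finish by quoting Bestvina, Fujiwara and
Wigglesworth. Clean graphs of groups and their finite quotients come
from Wise \cite{Wi}; see also \cite{JS}. Mapping a graph of groups to
the fundamental group of its graph is a familiar device in this
subject, as in \cite{Wu}. The use of wreath products is from
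\cite{FR}, and the passage from mapping tori to mapping class groups
follows \cite{BJL}. What appears to be new is the induction in
Theorem \ref{freecyclic} and its combination with Lemma
\ref{periodic}.

We also recover the calculations of \cite{BJL}. Write $\Wh_q(G)$ for
$\Wh(G)$ if $q=1$, for $\tilde K_0(\Z G)$ if $q=0$, and for
$K_q(\Z G)$ if $q<0$.

\begin{theoremsn}{\rm\textbf{\ref{vanish}.}}
If a pure or full mapping class group satisfies FIC, then each of its
torsion-free subgroups $\Gamma$ has $\Wh_q(\Gamma)=0$ for $q\le1$.
\end{theoremsn}

\begin{theoremsn}{\rm\textbf{\ref{genusone}.}}
For $q\le1$, the group $\Wh_q(\Gamma_{1,r}^n)$ is infinite cyclic if
$q=-1$, $r=0$ and $n\le1$, and is zero otherwise.
\end{theoremsn}

Section 2 contains the argument for mapping tori and the resulting
extension theorem. Sections 3 and 4 apply it to pure and full mapping
class groups. The calculations are in Section 5, and further examples
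in Section 6. The Appendix collects the formal facts about FIC.

\section{An extension theorem for the Fibered Isomorphism Conjecture}

All groups in this section are countable and all surfaces are
connected. We begin with terminology and the results that we quote.

\begin{definition}
Let $\calC$ be the class of groups $G$ such that the wreath product
$G\wr Q=G^Q\rtimes Q$ satisfies FIC for every finite group $Q$.
\end{definition}

\begin{definition}
An automorphism of the fundamental group of a surface is
\emph{geometric} if its outer class is induced by a homeomorphism.
\end{definition}

\begin{theorem}\label{known}
\
\begin{enumerate}
\item[(a)] \cite[A.8]{FJ} FIC passes to subgroups.
\item[(b)] \cite[Proposition 2.2]{FJ} Let $p\colon G\to G'$ be onto.
If $G'$ and the preimages of all its virtually cyclic subgroups
satisfy FIC, so does $G$.
\item[(c)] \cite[Theorem 7.1]{FL} FIC passes to direct limits. The
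maps of the system need not be injective.
\item[(d)] \cite[Theorem 2.1, Proposition 2.4]{FJ} FIC holds for
cocompact discrete subgroups of virtually connected Lie groups and
for virtually poly-$\Z$ groups.
\end{enumerate}
\end{theorem}

The following consequences are standard. They are derived in the
Appendix.

\begin{lemma}\label{formal}
\
\begin{enumerate}
\item $\calC$ contains the polycyclic groups, the free groups and the
fundamental groups of closed orientable surfaces.
\item $\calC$ is closed under subgroups, direct limits, finite
products and overgroups of finite index.
\item Let $p\colon G\to G'$ be a homomorphism. If $G'$ and the
preimages of all its cyclic subgroups lie in $\calC$, so does $G$.
\item If $G\in\calC$ is torsion-free and $F$ is free, then
$G*F\in\calC$.
\end{enumerate}
\end{lemma}

\begin{definition}
A connected graph of groups is \emph{clean} if its vertex groups are
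finitely generated free groups and every edge group is a free factor
of the vertex group at each of its ends.
\end{definition}

Two elementary facts will be used repeatedly.
\begin{enumerate}
\item[(K)] If $E$ is a free factor of $F$ and $H\le F$, then $E\cap H$
is a free factor of $H$. This follows from the Kurosh subgroup
theorem.
\item[(T)] If a clean graph of groups is obtained from a subgraph by
attaching trees, its fundamental group is the free product of that of
the subgraph with a free group. Indeed, each new edge replaces a
group $G$ by $G*_E(E*F)=G*F$. In particular, a clean tree of groups
has free fundamental group, with every vertex group as a free factor.
\end{enumerate}

A \emph{core graph} is a finite connected graph with no vertex of
valence one; a point is allowed. A proper connected subgraph of a
core graph carries a proper free factor of its fundamental group.

\begin{lemma}\label{cover}
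Let $L$ be the fundamental group of a finite clean graph of groups
with one vertex. Some subgroup $L'$ of finite index is the
fundamental group of a finite graph of spaces in which the vertex
spaces are finite graphs, and each edge is the mapping cylinder of a
homotopy equivalence between core subgraphs of vertex spaces. Its
edge groups have finite index in conjugates of edge groups of $L$.
\end{lemma}

\begin{proof}
Write the vertex group as $B=\pi_1(R)$, with $R$ a rose, and let the
edges be given by isomorphisms $\phi_j\colon C_j\to D_j$ of free
factors. By M. Hall's theorem \cite[\S6]{St}, any finitely generated
subgroup of $B$ is carried by a subgraph of a finite cover of $R$.
Take such a cover for each $C_j$ and $D_j$, and let $Q$ be the deck
group of a finite regular cover of $R$ lying over all of them.

For a group $F$, let $V(F)$ be the intersection of the kernels of all
homomorphisms $F\to Q$. If $C$ is a free factor of $B$, every
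homomorphism $C\to Q$ extends to $B$, so $V(B)\cap C=V(C)$. Hence
each $\phi_j$ induces an isomorphism between subgroups of the finite
group $\bar B=B/V(B)$. Embed $\bar B$ in $\mathrm{Sym}(\bar B)$ by
left multiplication. Two free actions of a group on one finite set
are conjugate, so these isomorphisms are realized by conjugation.
Thus $B\to\bar B$ extends to $L\to\mathrm{Sym}(\bar B)$. The kernel
$L'$ satisfies $L'\cap B=V(B)$.

The action of $L'$ on the Bass--Serre tree of $L$ gives a finite
graph of groups. Each vertex group is a copy of $V(B)$, and the edge
groups in it are $B$-conjugates of the groups $V(B)\cap C_j$ and
$V(B)\cap D_j$. Let $R'\to R$ be the regular cover with group $V(B)$.
It lies over all the covers chosen above, so these intersections are
carried by subgraphs of $R'$. Their $B$-conjugates are carried, up to
conjugacy in $V(B)$, by deck translates of those subgraphs. Use
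copies of $R'$ as vertex spaces, prune the subgraphs to their cores,
and realize the edge isomorphisms by homotopy equivalences.
\end{proof}

The next theorem is the main step. If $h$ normalizes $A$, we write
$A\rtimes_h\Z$ for the mapping torus of conjugation by $h$.

\begin{theorem}\label{freecyclic}
Let $H=N\rtimes_\phi\Z$ with $N$ free. Suppose that
$A\rtimes_h\Z\in\calC$ whenever $A\le N$ is finitely generated and
$h\in H$ normalizes $A$. Then $H\in\calC$.
\end{theorem}

\begin{proof}
We may assume that $N$ has an infinite basis $x_1,x_2,\dots$. Put
$N_k=\langle x_1,\dots,x_k\rangle$ and choose an increasing sequence
$m(k)\ge k$ with $\phi(N_k)\le N_{m(k)}$. Comparing presentations
shows that $H$ is the direct limit of the groups
\[
\langle\, N_{m(k)},\,t \mid txt^{-1}=\phi(x)\text{ for }x\in N_k\,\rangle .
\]
Each is a clean HNN extension, by (K). Fix one of them, call it
$L_0$, and put $B=N_{m(k)}$. It suffices to prove $L_0\in\calC$. Note
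that $L_0$ is torsion-free, and that the natural map
$\theta\colon L_0\to H$ embeds every conjugate of $B$ in $N$.

Say that a subgroup of $L_0$ has \emph{size at most $d$} if it has
finite index in an $L_0$-conjugate of a free factor of $B$ of rank at
most $d$. This property is preserved by conjugation and by passing to
subgroups of finite index. Moreover:
\begin{enumerate}
\item[$(*)$] If $A_1$ and $A_2$ have size at most $d$ and $A_1\cap A_2$
has infinite index in $A_1$, then $A_1\cap A_2$ has size at most
$d-1$.
\end{enumerate}
To see this, let $E_i\ge A_i$ be the conjugates of free factors in
the definition. The normal closure of $B$ in $L_0$ is the fundamental
group of a clean line of groups, so by (T) it has $E_1$ and $E_2$ as
free factors. By (K), $E_1\cap E_2$ is a free factor of $E_1$. It
contains $A_1\cap A_2$ with finite index, so it is a proper factor
and has smaller rank.

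We prove the following by induction on $d$. It applies to $L_0$ when
$d=k$.

\smallskip\noindent\textbf{Claim.} \emph{Suppose that $L\le L_0$ is
the fundamental group of a finite clean graph of groups with one
vertex, whose edge groups have size at most $d$. Then $L\in\calC$.}
\smallskip

If $d=0$, then $L$ is free. Let $d>0$, take $L'$ from Lemma
\ref{cover}, and let $Y$ be the graph underlying its graph of spaces.
Its edge groups still have size at most $d$. Consider the projection
$p\colon L'\to\pi_1(Y)$ onto a free group. By Lemma \ref{formal}, it
suffices to show that $p^{-1}(Z)\in\calC$ for every cyclic
$Z\le\pi_1(Y)$.

Now $p^{-1}(Z)$ is the fundamental group of the graph of spaces
pulled back to the cover of $Y$ with group $Z$. If $Z=1$, this cover
is a tree, and $p^{-1}(Z)$ is free by (T). Otherwise it is a circuit
with trees attached. By (T) and Lemma \ref{formal}(4) we may discard
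the trees. What remains is a space $X$, with $\pi_1(X)\le L_0$, made
of finite graphs $R_1,\dots,R_m$ arranged in a cycle. Each $R_i$ has
two core subgraphs $\Delta_i^-$ and $\Delta_i^+$, and the mapping
cylinder of a homotopy equivalence joins $\Delta_i^+$ to
$\Delta_{i+1}^-$. The vertices and edges of $R_i$ outside
$\Delta_i^-\cup\Delta_i^+$ contribute only a free group as a free
factor, so we may discard those too whenever convenient.

\emph{Case 1: $\Delta_i^-=\Delta_i^+$ for all $i$.} Replace every
$R_i$ by $\Delta_i^+$. The fundamental group becomes
$A\rtimes\langle s\rangle\le L_0$, where $A=\pi_1(\Delta_1^+)$ lies
in a conjugate of $B$. This is isomorphic to
$\theta(A)\rtimes_{\theta(s)}\Z$, which is in $\calC$ by hypothesis.

\emph{Case 2: $\Delta_i^-\ne\Delta_i^+$ for some $i$,} say $i=1$.
Replace $R_1$ by $\Delta_1^-\cup\Delta_1^+$ and call the resulting
connected space $X_1$. Pulling these two subgraphs apart opens the
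cycle into a chain $X_2$ with vertex spaces
\[
\Delta_1^+,\ R_2,\ \dots,\ R_m,\ \Delta_1^- .
\]
By (T), $W=\pi_1(X_2)$ is finitely generated and free, and each of
$\pi_1(\Delta_1^\pm)$ is a free factor of it. We recover $X_1$ from
$X_2$ by identifying the two copies of each component $I$ of
$\Delta_1^-\cap\Delta_1^+$. By van Kampen's theorem, $\pi_1(X_1)$ is
the fundamental group of a finite clean graph of groups with the
single vertex group $W$ and edge groups $\pi_1(I)$.

Take a base point in $I$. Since reduced loops in $R_1$ are unique in
their homotopy classes,
\[
\pi_1(I)=\pi_1(\Delta_1^-)\cap\pi_1(\Delta_1^+)
\]
inside $\pi_1(R_1)\le L_0$. The graph $I$ is a proper subgraph of one
of the two core graphs, so $\pi_1(I)$ has infinite index in one of
these two groups. By $(*)$ it has size at most $d-1$. Hence
$\pi_1(X_1)\in\calC$ by induction.
\end{proof}

We now check the hypothesis for surfaces. In the next two lemmas $S$
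is an orientable complete hyperbolic surface of finite area,
$\pi=\pi_1(S)$, and $N=[\pi,[\pi,\pi]]$.

\begin{lemma}\label{simple}
If $c\in\pi$ is nontrivial and is freely homotopic to a simple closed
curve, then $c$ has infinite order in $\pi/N$.
\end{lemma}

\begin{proof}
As $H_1(S)$ is torsion-free, we may assume that $c$ is
null-homologous. The curve then bounds a compact subsurface of genus
$h\ge1$. So there is a standard presentation
$\pi=\langle a_i,b_i,z_j\mid\prod_{i\le g}[a_i,b_i]\prod_j z_j\rangle$
with $c=\prod_{i\le h}[a_i,b_i]$, where $h<g$ or $S$ has a puncture.
Map $\pi$ to the free nilpotent group of class two on $x,y$ as
follows. Send $(a_1,b_1)$ to $(x,y)$. If $h<g$, send $(a_g,b_g)$ to
$(y,x)$; otherwise send $z_1$ to $[y,x]$. Send the other generators
to $1$. This kills $N$ and takes $c$ to $[x,y]$, which has infinite
order.
\end{proof}

In particular $N$ has infinite index, so it is free, and it contains
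no parabolic elements.

\begin{lemma}\label{periodic}
If a geometric automorphism $\alpha$ of $\pi$ preserves a finitely
generated subgroup $A\le N$, then $\alpha$ has finite order in
$\Out(A)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is not cyclic. Let $p\colon S_A\to S$ be the
cover with group $A$. Its convex core $\Sigma$ is a compact surface
with nonempty geodesic boundary. Let $\tilde\Sigma\subset\dbH^2$ be
the convex hull of the limit set of $A$. The set
$\gamma=p(\partial\Sigma)$ is a finite union of closed geodesics. The
lines of $\dbH^2$ over $\gamma$ form a locally finite family
$\Lambda$, consisting of the $\pi$-translates of the boundary lines
of $\tilde\Sigma$.

Each component $U$ of $\Sigma\setminus p^{-1}(\gamma)$ is a finite
cover of a component $U'$ of $S\setminus\gamma$. Any simple closed
curve in $U'$ therefore has a power that lifts to $U$, and so is
null-homotopic in $S$ by Lemma \ref{simple}. Such curves normally
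generate $\pi_1(U')$, so every loop in $U$ is null-homotopic in
$S_A$. Thus the regions into which $\Lambda$ cuts $\tilde\Sigma$ have
trivial stabilizers in $A$. They form a locally finite family and
$\tilde\Sigma/A$ is compact, so their diameters are bounded by a
constant $D$.

For $1\ne a\in A$, let $i(a)$ be the number of
$\langle a\rangle$-orbits of lines in $\Lambda$ that cross the axis
of $a$. If this axis is not in $\Lambda$, the translation length of
$a$ is at most $D\,i(a)$.

Being geometric, $\alpha$ induces an $\alpha$-equivariant
homeomorphism of the circle at infinity. This preserves the limit set
of $A$, and hence the set of endpoint pairs of $\Lambda$. Crossing is
determined by endpoints, so $\alpha$ preserves both $i(a)$ and the
property of having axis in $\Lambda$. Now $\Sigma$ has finitely many
closed geodesics of bounded length, and finitely many primitive ones
lying over $\gamma$. It follows that every conjugacy class of $A$ has
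finite orbit under $\alpha$.

The homeomorphism inducing $\alpha$ lifts to the finite type surface
$S_A$. A power of the lift fixes, up to isotopy, each curve in a
finite filling system. By the Alexander method \cite[\S2.3]{FM}, a
further power is isotopic to the identity.
\end{proof}

\begin{theorem}\label{torus}
If $\pi$ is the fundamental group of a compact surface and $\alpha$
is geometric, then $G=\pi\rtimes_\alpha\Z$ lies in $\calC$.
\end{theorem}

\begin{proof}
Passing to a subgroup of index at most two, we may assume that the
surface is orientable. If its Euler characteristic is nonnegative,
$G$ is polycyclic. Otherwise its interior is hyperbolic of finite
area, and we apply Lemma \ref{formal}(3) to the polycyclic quotient
$G/N$. The preimage of a cyclic subgroup either lies in
$\pi\in\calC$ or has the form $H=N\rtimes\Z$. Every $h\in H$ acts on
$\pi$ geometrically. If $h$ normalizes a finitely generated $A\le N$,
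Lemma \ref{periodic} shows that $A\rtimes_h\Z$ contains
$A\times\Z\in\calC$ with finite index. Theorem \ref{freecyclic} now
gives $H\in\calC$.
\end{proof}

\begin{theorem}\label{main}
Let $1\to\pi\to\Gamma\to G\to1$ be exact, with $\pi$ the fundamental
group of a compact surface, closed or not. Suppose that every element
of $\Gamma$ whose image has infinite order acts geometrically on
$\pi$. If $G$ satisfies FIC, so does $\Gamma$. If $G\in\calC$, then
$\Gamma\in\calC$.
\end{theorem}

\begin{proof}
The preimage of a virtually cyclic subgroup contains, with finite
index, either $\pi$ or the mapping torus of a geometric automorphism.
By Theorem \ref{torus} it lies in $\calC$. Apply Theorem
\ref{known}(b) or Lemma \ref{formal}(3).
\end{proof}

\section{Pure mapping class groups}

Forgetting a puncture gives the Birman exact sequence
\cite[\S4.2]{FM}
\begin{equation}\label{birman}
1\to\pi_1(S_g^n)\to\Gamma_g^{n+1}\to\Gamma_g^n\to1
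\qquad(2g+n>2).
\end{equation}
Conjugation by a mapping class is its induced action on
$\pi_1(S_g^n)$, based at the forgotten point, and so is geometric.
Capping the boundary circles with punctured disks gives an
epimorphism $\Gamma_{g,r}^n\to\Gamma_g^{n+r}$, whose kernel is
central and generated by the boundary twists \cite[\S3.6]{FM}.

\begin{theorem}\label{induct}
If $\Gamma_g$ satisfies FIC, so do all the groups $\Gamma_{g,r}^n$.
If $\Gamma_g$ lies in $\calC$, so do they.
\end{theorem}

\begin{proof}
When $2g+n\le2$ we have $\Gamma_g^{n+1}\cong\Gamma_g^n$. Otherwise
Theorem \ref{main} applies to \eqref{birman}. This settles $r=0$ by
induction. Under the capping map, the preimage of a virtually cyclic
subgroup is finitely generated and virtually abelian. Theorem
\ref{known}(b) or Lemma \ref{formal}(3) then handles $r>0$.
\end{proof}

\begin{corollary}\label{low}
The pure mapping class groups of genus $0$ and $1$ lie in $\calC$.
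\end{corollary}

\begin{proof}
The group $\Gamma_0$ is trivial, and $\Gamma_1\cong SL_2(\Z)$ is
virtually free.
\end{proof}

\section{Full mapping class groups}

The hyperelliptic mapping class group $\mathcal H_g$ is the
centralizer in $\Gamma_g$ of a hyperelliptic involution. It is all of
$\Gamma_g$ for $g=1,2$. For $g\ge2$, Birman and Hilden \cite{BH} give
an exact sequence
\begin{equation}\label{hyper}
1\to\Z/2\to\mathcal H_g\to\hat\Gamma_0^{2g+2}\to1 .
\end{equation}

\begin{theorem}\label{mcg}
FIC holds for $\Gamma_{g,r}^n$ and $\hat\Gamma_{g,r}^n$ for all
$g\le2$ and $r,n\ge0$, and for the hyperelliptic mapping class groups
of every genus.
\end{theorem}

\begin{proof}
We show that all these groups lie in $\calC$. A pure mapping class
group has finite index in the full one, so Corollary \ref{low}
settles genus $0$ and $1$. In \eqref{hyper}, preimages of cyclic
subgroups are virtually cyclic, so $\mathcal H_g\in\calC$. In
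particular $\Gamma_2\in\calC$. Theorem \ref{induct} gives the pure
groups of genus $2$, and the full ones follow by finite index.
\end{proof}

\section{Calculations}

We use the spectral sequence \eqref{ss} of the Appendix.

\begin{theorem}\label{vanish}
If a pure or full mapping class group satisfies FIC, then each of its
torsion-free subgroups $\Gamma$ has $\Wh_q(\Gamma)=0$ for $q\le1$.
\end{theorem}

\begin{proof}
The group $\Gamma$ satisfies FIC, and its virtually cyclic subgroups
are trivial or infinite cyclic. Their groups $\Wh_q$ vanish by the
Bass--Heller--Swan theorem \cite{Ba}, so \eqref{ss} is zero for
$q\le1$.
\end{proof}

In genus one we must first list the virtually cyclic subgroups.

\begin{lemma}\label{list}
For $n\ge1$, a virtually cyclic subgroup of $\Gamma_1^n$ is cyclic of
order $1$, $2$, $3$, $4$ or $6$, or is one of
\[
\Z,\qquad \Z/2\times\Z,\qquad \Z/2*\Z/2,\qquad \Z/4*_{\Z/2}\Z/4 .
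\]
Order $6$ occurs only for $n=1$.
\end{lemma}

\begin{proof}
By \eqref{birman}, the kernel of $\Gamma_1^n\to SL_2(\Z)$ is
torsion-free. So a finite subgroup $E$ is cyclic of one of the stated
orders. By Nielsen's theorem \cite[Theorem 7.1]{FM} it fixes a point
of Teichm\"uller space. At any such point it acts by rotations on a
complex torus, fixing the $n$ marked points. A rotation of order $6$
has just one fixed point, which proves the last assertion.

If $|E|\ge3$, the torus is square or hexagonal, and the marked points
are among the finitely many fixed points of a rotation. Hence the
fixed set of $E$ in Teichm\"uller space lies in finitely many orbits,
and is countable. It contains the unique Teichm\"uller geodesic
between any two of its points, so it is a single point. The
normalizer of $E$ fixes this point and is therefore finite.

An infinite virtually cyclic group has the form $E\rtimes\Z$ or
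$G_1*_EG_2$, with $E$ finite and normal and $[G_i:E]=2$. Here
$|E|\le2$ and the $G_i$ are cyclic, which gives the list.
\end{proof}

\begin{remark}
The two amalgams are absent from the lists in \cite{BJL}, but must be
allowed for. For example, two distinct subgroups of order $4$ in
$SL_2(\Z)$ generate $\Z/4*_{\Z/2}\Z/4$. By the next lemma, they do
not affect the result.
\end{remark}

\begin{lemma}\label{coeff}
For the groups $V$ of Lemma \ref{list} and $q\le1$, we have
$\Wh_q(V)=0$, except that $\Wh_{-1}(\Z/6)\cong\Z$.
\end{lemma}

\begin{proof}
For the finite groups these values are classical; see \cite{Ba} for
$q=1$, \cite[\S50]{CR} for $q=0$, and \cite{Ca} for $q<0$.

Let $|E|\le2$. Then $NK_q(\Z E)=0$ for $q\le1$. For $E=1$ this holds
because $\Z$ is regular. For $E=\Z/2$ it follows from the
Mayer--Vietoris sequence \cite{Ba,Mi}, since $\Z E$ is the pullback
of the surjections $\Z\to\mathbb F_2\leftarrow\Z$ of regular rings.
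The Bass--Heller--Swan formula gives
\[
\Wh_q(E\times\Z)\cong\Wh_q(E)\oplus\Wh_{q-1}(E)\oplus NK_q(\Z E)^2=0 .
\]
For $V=G_1*_EG_2$, Waldhausen's theorem \cite{Wa} gives an exact
sequence
\[
\Wh_q(G_1)\oplus\Wh_q(G_2)\to\Wh_q(V)/\mathrm{Nil}\to\Wh_{q-1}(E).
\]
The canonical subgroup of index two in $V$ is $E\times\Z$, so the
summand $\mathrm{Nil}$ is isomorphic to $NK_q(\Z E)$ by
\cite[Theorem 0.1]{DKR}. Hence $\Wh_q(V)=0$.
\end{proof}

\begin{theorem}\label{genusone}
For $q\le1$, the group $\Wh_q(\Gamma_{1,r}^n)$ is infinite cyclic if
$q=-1$, $r=0$ and $n\le1$, and is zero otherwise.
\end{theorem}

\begin{proof}
FIC holds by Theorem \ref{mcg}. If $r>0$, the group is torsion-free
\cite[Corollary 7.3]{FM} and Theorem \ref{vanish} applies. If $r=0$
and $n\ge2$, the two lemmas show that \eqref{ss} is zero for $q\le1$.

There remains $\Gamma_1\cong\Gamma_1^1\cong\Z/4*_{\Z/2}\Z/6$. Among
the rows $q\le1$ of \eqref{ss}, only $q=-1$ is nonzero. It has one
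copy of $\Z$ for each orbit of cells with stabilizer of order $6$.
Every subgroup of order $6$ is conjugate to the vertex group
$M=\Z/6$. This group is its own normalizer, since it fixes only one
vertex of the Bass--Serre tree. By Lemma \ref{list} it lies in no
larger virtually cyclic subgroup. The row is therefore the cellular
chain complex of the fixed set $\calE^M$, which is contractible. So
$E^2_{0,-1}=\Z$ is the only nonzero term with $q\le1$.
\end{proof}

\section{Further examples}

Theorem \ref{main} can be applied along any normal series whose
factors are groups of compact surfaces, with geometric conjugation
actions. In particular, the strongly poly-free groups of \cite{AFR}
and their finite extensions lie in $\calC$. This reproves the theorem
of \cite{FR} on which \cite{BJL} is based.

Let $P_n(S)$ be the pure braid group of a surface $S$ of finite type.
The Fadell--Neuwirth bundle \cite{FN} gives an exact sequence
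\[
1\to\pi_1(S\setminus\{n\text{ points}\})\to P_{n+1}(S)\to P_n(S)\to1 .
\]
This holds for $n\ge3$ on the sphere, for $n\ge2$ on the projective
plane, and for $n\ge1$ otherwise. The groups $P_3(S^2)$ and
$P_2(\mathbb{RP}^2)$ are finite \cite{Bi,V}, and $P_1(S)=\pi_1(S)$.
The action on the kernel is the monodromy of a surface bundle, so it
is geometric. Thus all pure and full braid groups of $S$ lie in
$\calC$.

Our proofs of membership in $\calC$ use nothing about this class
beyond Lemma \ref{formal}. They therefore apply unchanged to the
conjectures in $K$-, $L$- and $A$-theory with coefficients and finite
wreath products, for which that lemma is also known \cite{BKW,E}.

\section{Appendix}

Let $\calE$ be a universal $\Gamma$-CW complex for the family of
virtually cyclic subgroups. Its stabilizers belong to this family,
and each member of the family has contractible fixed set. Let $\calP$
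be the stable topological pseudoisotopy functor. For a free
$\Gamma$-CW complex $X$, the projection
$\rho\colon X\times_\Gamma\calE\to\calE/\Gamma$ determines Quinn's
assembly map \cite{Q}
\[
\dbH(\calE/\Gamma;\calP(\rho))\to\calP(X/\Gamma).
\]
FIC for $\Gamma$ says that this is a weak equivalence for every $X$
\cite[1.7]{FJ}. By Anderson and Hsiang \cite{AH},
$\pi_{q-2}\calP(BG)=\Wh_q(G)$ for $q\le1$. So when FIC holds, the
skeleta of $\calE$ give a spectral sequence
\cite[Lemma 1.4.2]{FJ} with
\begin{equation}\label{ss}
E^1_{p,q}=\bigoplus_\sigma\Wh_q(\Gamma_\sigma)\qquad(q\le1),
\end{equation}
converging to $\Wh_{p+q}(\Gamma)$ for $p+q\le1$. The sum runs over
the orbits of $p$-cells of $\calE$.

It remains to derive Lemma \ref{formal} from Theorem \ref{known}. The
arguments are well known; compare \cite{FR,R2,GR}.

\begin{proof}[Proof of Lemma \ref{formal}]
(1) If $G$ is polycyclic, $G\wr Q$ is virtually poly-$\Z$. If $G$ is
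the group of a closed orientable hyperbolic surface, $G\wr Q$ is
discrete and cocompact in $PSL_2(\mathbb R)\wr Q$. Every countable
free group embeds in such a $G$.

(2) The functor $G\mapsto G\wr Q$ preserves inclusions and direct
limits. Two applications of Theorem \ref{known}(b) reduce FIC for a
product to products of two virtually cyclic groups, which are
virtually poly-$\Z$. Since $(G_1\times G_2)\wr Q$ embeds in
$(G_1\wr Q)\times(G_2\wr Q)$, the class $\calC$ is closed under
products.

Let $K\in\calC$ have finite index in $G$. We may assume that $K$ is
normal, with quotient $Q_0$. The Kaloujnine--Krasner embedding
$G\le K\wr Q_0$ gives $G\wr Q\le K^\Omega\rtimes Q_1$, where
$Q_1=Q_0\wr Q$ acts transitively on $\Omega=Q_0\times Q$. An orbit
map $Q_1\to\Omega$ embeds this group in $K\wr Q_1$, which satisfies
FIC.

(3) We may assume that $p$ is onto. A virtually cyclic subgroup $V$
of $G'\wr Q$ has a cyclic subgroup of finite index inside $(G')^Q$.
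That subgroup lies in a product $\prod_{u\in Q}Z_u$ of cyclic
subgroups of $G'$. So the preimage of $V$ in $G\wr Q$ is virtually a
subgroup of $\prod_u p^{-1}(Z_u)$, and lies in $\calC$ by (2). Apply
Theorem \ref{known}(b).

(4) Consider $G*F\to G\times F$. The preimage of a cyclic subgroup
meets each conjugate of $G$ or $F$ in a trivial or infinite cyclic
group. It is therefore free by the Kurosh subgroup theorem, and (3)
applies.
\end{proof}

\end{document}
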